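\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Axion-like particle at 13.6 GeV:\\[2mm]
maximal Higgs branching fraction\\[2mm] and a predicted diphoton rate}\\[6mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A diphoton excess seen by CMS at 13.6 GeV has been attributed by Dobrescu and Roy to the Higgs decay $h^0\to AA\to(\gamma\gamma)(gg)$, where $A$ is an axion-like particle (ALP) and $B(h^0\to AA)$ is adjusted to about 10\%. We show that this branching fraction is limited by vacuum stability. For a class of softly broken potentials that includes theirs, we derive an exact tree-level bound, which at large decay constant is $B(h^0\to AA)\le 4.1\%$, a third of the experimental limit. The bound is reached when the whole ALP mass comes from the Higgs VEV. In that case the signal rate depends only on the ALP mass and on the charges of the heavy particles that mediate the ALP decays. Including QCD corrections at next-to-next-to-leading order, a vectorlike quark of charge $2/3$ falls short of the rate used to explain the excess, $B(h^0\to\gamma\gamma gg)\approx 3\times10^{-4}$, by a factor of five. A single vectorlike quark doublet of hypercharge $-5/6$ gives $(2.7\pm0.4)\times10^{-4}$, with a stable vacuum and no continuous parameter fitted to the rate.
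\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The Higgs boson $h^0$ is so narrow that even a weak coupling to a light axion-like particle (ALP) $A$ can make $h^0\to AA$ observable. If the ALP decays through loops of heavy colored particles, the final states consist of gluons and photons~\cite{Dobrescu:2000jt,Chang:2006bw}, and the mixed state $(\gamma\gamma)(gg)$ combines a useful rate with a manageable background~\cite{Martin:2007dx}.

The CMS search for light diphoton resonances~\cite{CMS} has its largest deviation at 13.6 GeV, with a local significance of $3.5\sigma$. Dobrescu and Roy~\cite{DR} observed that the photon pairs from $h^0\to AA\to(\gamma\gamma)(gg)$ pass the CMS selection efficiently. They found agreement with that excess, and with the corresponding ATLAS search~\cite{ATLASdiphoton}, for $B(h^0\to AA)\approx10\%$ and a leading-order diphoton branching fraction of 0.15\%. Their benchmark for the combined branching fraction $R\equiv B(h^0\to AA\to\gamma\gamma gg)$ is therefore
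\be
R_*\approx 2\times 0.10\times 0.0015=3.0\times10^{-4}~.
\label{eq:Rstar}
\ee
The value 10\% is chosen to match the data. It lies close to the ATLAS limit of 12\% on undetected Higgs decays, which holds at 95\% CL for $|\kappa_V|\le1$~\cite{ATLASund}.

Here we determine how large $R$ can be, and we find a model in which the rate (\ref{eq:Rstar}) is predicted. The main observation is that a Higgs portal coupling contributes to the ALP mass. If that contribution exceeds the physical mass, the remainder of the ALP potential has negative curvature. For a large decay constant this lowers the energy on the opposite side of the ALP circle by more than electroweak symmetry breaking can compensate. The resulting limit on $B(h^0\to AA)$ is saturated by the simplest potential.

Several ingredients are known. The relation between the portal coupling and the mass of a light singlet has been used as a measure of fine-tuning~\cite{GKR}. For a real singlet there is a global-minimum condition~\cite{CMY}, which at the couplings of interest here is met by choosing a small positive quartic. The vacua and thermal behavior of periodic Higgs portals have been studied in connection with baryogenesis and dark matter~\cite{JJS,ImJeong,JeongPark}. We take the QCD corrections to the gluonic width from~\cite{CKSB}, and the anomaly coefficients of vectorlike quarks are familiar from axion models~\cite{DMN}. To our knowledge, the limit on the Higgs decay, its extension to arbitrary scalar mixing, and the consequences for the 13.6 GeV excess are new.

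In Section~\ref{sec:model} we derive the limit, show that it is attained, and examine its assumptions. In Section~\ref{sec:LHC} we compute the diphoton rate for each vectorlike quark that can mix with the Standard Model (SM) quarks. Section~\ref{sec:conclusions} contains our conclusions. All calculations are analytic. We perform no new simulation or fit, and rely on~\cite{DR} for the statement that the rate (\ref{eq:Rstar}) describes the data.

\section{Higgs decay to ALPs in a stable vacuum}
\label{sec:model}

The ALP is the phase of a gauge-singlet complex scalar $\phi$. We write
\be
\phi=\frac{\rho}{\sqrt2}\,e^{i\theta}~,\qquad \theta=\frac{A}{f}~,\qquad H^\dagger H=\frac{h^2}{2}~,
\ee
with the vacuum at $\rho=f$, $\theta=0$ and $h=v=246$ GeV. The VEVs used in~\cite{DR} are $v_\phi=f/\sqrt2$ and $v_H=v/\sqrt2$. We take $M_h=125$ GeV and a SM Higgs width $\Gamma_{\rm SM}=4.1$ MeV~\cite{PDG}.

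\subsection{Scalar potential and the $h^0AA$ coupling}

Consider the CP-invariant potential
\be
V=V_0-(\phi+\phi^\dagger)\left(\mu\,H^\dagger H+\mu'\phi^\dagger\phi+t\right)-\frac{M_2^2}{4}\,(\phi-\phi^\dagger)^2~,\qquad M_2^2\ge0~.
\label{eq:V}
\ee
Here $V_0$ is an arbitrary polynomial of degree two in $H^\dagger H$ and $\phi^\dagger\phi$, invariant under the global $U(1)_\phi$. The real parameters $\mu,\mu',t$ multiply all the renormalizable operators that break $U(1)_\phi$ by one unit. The tree-level potential for $H$ and $\phi$ in~\cite{DR} is the case $\mu'=t=M_2=0$, and the two loop contributions to the ALP mass included there act as a term $t$. We keep $M_2^2$ because Higgs loops generate it, with the sign shown. Other terms, and the other sign, are treated in Section~\ref{sec:beyond}.

In polar variables,
\be
V=W+\rho\,J\,(1-\cos\theta)+\frac12M_2^2\rho^2\sin^2\theta~,
\label{eq:Vpolar}
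\ee
where
\be
J=\frac{1}{\sqrt2}\left(\mu h^2+\mu'\rho^2+2t\right)~,\qquad W=V_0-\rho J~.
\ee
Denoting the vacuum value of $J$ by $fM_1^2$, the ALP mass is given by
\be
M_A^2=M_1^2+M_2^2~.
\ee
Let $\mathcal M^2$ be the matrix of second derivatives of $W$ with respect to $(h,\rho)$ in the vacuum. The Higgs boson is its eigenvector $(\cos\chi,\sin\chi)$ with eigenvalue $M_h^2$. We assume that the other eigenstate is heavier, and that $v|\tan\chi|<f$. We define a dimensionless parameter $\xi$ by the derivative of $J$ along the Higgs direction in the vacuum:
\be
\left(\cos\chi\,\partial_h+\sin\chi\,\partial_\rho\right)J=\frac{2fM_A^2}{v}\,\xi\cos\chi~.
\label{eq:xi}
\ee
For $\mu'=0$ this gives $\xi=\mu v^2/(\sqrt2fM_A^2)$, the fraction of $M_A^2$ that is due to the Higgs VEV.

The terms quadratic in the ALP field are
\be
\mathcal L\supset\frac{\rho^2}{2f^2}\,(\partial A)^2-\frac{A^2}{2f^2}\left(\rho J+M_2^2\rho^2\right)~.
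\ee
Write the on-shell $h^0\to AA$ amplitude as $-g$. The first term contributes $(M_h^2-2M_A^2)\sin\chi/f$ to $g$, and the second contributes $2\xi M_A^2\cos\chi/v+(M_1^2+2M_2^2)\sin\chi/f$. Their sum is
\be
g=\frac{2M_A^2}{v}\,\hat\xi\cos\chi~,\qquad
\hat\xi=\xi+\frac{(M_h^2-M_1^2)\,v}{2M_A^2f}\,\tan\chi~.
\label{eq:g}
\ee
The partial width is $g^2(1-4M_A^2/M_h^2)^{1/2}/(32\pi M_h)$, while the width into SM particles is $\Gamma_{\rm SM}\cos^2\chi$. Hence
\be
B(h^0\to AA)=\frac{k\,\hat\xi^{\,2}}{1+k\,\hat\xi^{\,2}}~,\qquad
k=\frac{M_A^4}{8\pi v^2M_h\Gamma_{\rm SM}}\sqrt{1-\frac{4M_A^2}{M_h^2}}~.
\label{eq:B}
\ee
For $M_A=13.6$ GeV we have $k=0.0428$, so a branching fraction of 10\% requires $|\hat\xi|=1.61$.

\subsection{Upper limit on the branching fraction}
\label{sec:limit}

We now require the vacuum to be a global minimum of (\ref{eq:V}), and we set its energy to zero. At $(h,\rho,\theta)=(v,f,\pi)$ the potential equals $2f^2M_1^2$. Thus $M_1^2\ge0$, and $M_2^2\ge0$ implies $M_1^2\le M_A^2$.

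To reach distant points in field space without approximation, we use the coordinates
\be
x_1=\frac{h^2-v^2}{2v}~,\qquad x_2=\frac{\rho^2-f^2}{2f}~,
\ee
which agree with $h-v$ and $\rho-f$ to first order. In these coordinates $V_0$ has degree two and $J$ has degree one. The identity $\rho=f+x_2-(\rho-f)^2/(2f)$ gives
\be
W=\Big[V_0-(f+x_2)J\Big]+\frac{(\rho-f)^2}{2f}\,J~.
\ee
The bracket is a polynomial of degree two in $x=(x_1,x_2)$, so it is fixed by its expansion around the vacuum. There $W=\frac12x^T\mathcal M^2x+O(x^3)$, and the last term is $\frac12M_1^2x_2^2+O(x^3)$. It follows that, for all field values,
\be
W=\frac12\,x^T\mathcal M^2x-\frac12M_1^2x_2^2+\frac{(\rho-f)^2}{2f}\,J~.
\label{eq:W}
\ee

Let $\sigma=\pm1$ be the sign of $\xi$, and consider the point
\be
x=-\frac{\sigma v}{2}\,(1,\tan\chi)~,\qquad\theta=\pi~.
\label{eq:point}
\ee
It belongs to the field space, because $h^2=(1-\sigma)v^2\ge0$ and $\rho^2=f^2-\sigma fv\tan\chi>0$. Since $J$ has degree one and $x$ points along the Higgs eigenvector, Eq.~(\ref{eq:xi}) gives exactly
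\be
J=-f\left(|\xi|M_A^2-M_1^2\right)~,\qquad \frac12\,x^T\mathcal M^2x=\frac{M_h^2v^2}{8\cos^2\chi}~.
\ee
Suppose that $|\xi|M_A^2>M_1^2$. Then $J<0$, and neither of the last two terms in (\ref{eq:W}) is positive. The potential $V=W+2\rho J$ at the point (\ref{eq:point}) therefore satisfies
\be
V\le\frac{M_h^2v^2}{8\cos^2\chi}-2f^2\left(|\xi|M_A^2-M_1^2\right)\sqrt{1-\frac vf\,|\tan\chi|}~.
\ee
The right-hand side cannot be negative if the vacuum is a global minimum, so
\be
|\xi|\le1-\frac{M_2^2}{M_A^2}+\frac{\epsilon^2}{\cos^2\chi\,\sqrt{1-(v/f)|\tan\chi|}}~,\qquad
\epsilon\equiv\frac{M_hv}{4M_Af}~.
\label{eq:xibound}
\ee
This inequality also holds, trivially, when $|\xi|M_A^2\le M_1^2$. Combining it with (\ref{eq:g}) and (\ref{eq:B}), we obtain
\be
\boxed{\;
\begin{gathered}
B(h^0\to AA)\le\frac{k\,\xi_{\max}^2}{1+k\,\xi_{\max}^2}~,\\[1mm]
\xi_{\max}=1+\frac{\epsilon^2}{\cos^2\chi\,\sqrt{1-(v/f)|\tan\chi|}}+\frac{M_h^2\,v}{2M_A^2f}\,|\tan\chi|~.
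\end{gathered}\;}
\label{eq:main}
\ee
No expansion in the couplings or in $v/f$ has been made, and the limit does not depend on the mass of the heavier scalar.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}
\hline\hline
$f$ (TeV) & 1 & 2 & 5 & 10 & 100\\
\hline
$\chi=0$ & 6.9\% & 4.8\% & 4.2\% & 4.1\% & 4.1\%\\
$|\tan\chi|\le0.1$ & 19\% & 9.9\% & 6.0\% & 5.0\% & 4.2\%\\
\hline\hline
\end{tabular}
\caption{Upper limit (\ref{eq:main}) on $B(h^0\to AA)$ for $M_A=13.6$ GeV, where $\epsilon=0.565~{\rm TeV}/f$.}
\label{tab:limit}
\end{table}

Table~\ref{tab:limit} gives the limit for $M_A=13.6$ GeV. Without scalar mixing, which is neglected in~\cite{DR}, a branching fraction of 10\% requires $f\le0.72$ TeV. At large $f$ we have $\xi_{\max}\to1$ for any fixed mixing angle, and
\be
B(h^0\to AA)\le 0.08\%,\;\;1.3\%,\;\;4.1\%,\;\;11.4\%
\quad{\rm for}\quad M_A=5,\;10,\;13.6,\;18~{\rm GeV}~.
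\ee
In this regime the limit is stronger than the ATLAS constraint on undetected decays for every mass up to 18 GeV. It is independent of how the ALP decays, so it applies equally to the four-gluon (wide jet) signal proposed in~\cite{DR}.

\subsection{Potentials that reach the limit}
\label{sec:minimal}

Take $\mu>0$, $t\ge0$ and $\mu'=M_2=0$. Then $J\ge0$ everywhere, and Eqs.~(\ref{eq:Vpolar}) and (\ref{eq:W}) give
\be
V\ge W\ge\frac12\left(M_h^2-M_A^2\right)\left(x_1^2+x_2^2\right)\ge0~.
\label{eq:stable}
\ee
The vacuum is thus a global minimum for any $f$ and $\chi$. In this family $\xi=\mu v^2/(\mu v^2+2t)$ takes every value in the range $0<\xi\le1$.

We call the case $t=0$ the minimal potential. Its only symmetry-breaking operator is $\phi H^\dagger H$, and the ALP mass fixes the coefficient:
\be
\mu=\frac{\sqrt2\,fM_A^2}{v^2}~,\qquad \xi=1~.
\ee
For $M_A=13.6$ GeV this gives
\be
B(h^0\to AA)=4.1\%~,
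\label{eq:41}
\ee
which saturates the large-$f$ limit. The quartic couplings and $f$ enter only through the combination $\hat\xi-1\approx(10~{\rm TeV}/f)\tan\chi$. For $f\ge100$ TeV and $|\tan\chi|\le0.1$ they change the branching fraction by at most about 0.1 percentage points.

The term $\epsilon^2$ in (\ref{eq:main}) is also optimal. Set $\chi=M_2=0$ and decouple the radial mode, so that $\rho=f$. In terms of $w=h^2/v^2-1\ge-1$,
\be
V=\frac{M_h^2v^2}{8}\left[w^2+\frac{1-\cos\theta}{2\epsilon^2}\,(1+\xi w)\right]~.
\ee
This is linear in $\cos\theta$ and nonnegative at $\theta=0$, so only $\theta=\pi$ needs to be checked. For $\xi=1+\epsilon^2$ the bracket there equals $(w+1)(w+\epsilon^{-2})$, which is nonnegative whenever $\epsilon\le1$.

\subsection{Other breaking terms, loops and metastability}
\label{sec:beyond}

We next examine the assumptions behind (\ref{eq:main}). In this subsection we set $\chi=0$ and $\rho=f$.

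Consider first an arbitrary renormalizable CP-invariant potential. Its curvature in the ALP direction at $A=0$ is linear in $h^2$. We write it as $M_A^2(1+\xi w)$, so that again $g=2\xi M_A^2/v$. At $w=-\sigma$, expand the potential in the harmonics $(m_n^2f^2/n^2)(1-\cos n\theta)$. Using $|1-\cos z-z^2/2|\le z^4/24$, we find
\be
V\le\frac{M_h^2v^2}{8}-\frac12\left(|\xi|-1\right)M_A^2A^2+\frac{\lambda_A}{4}A^4~,\qquad
\lambda_A=\frac{\mathcal T M_A^2}{6f^2}~,
\ee
where $\mathcal T=\sum_n n^2|m_n^2|/M_A^2$. Minimizing the right-hand side over $A$ and requiring a nonnegative result gives
\be
|\xi|\le1+\frac{M_hv}{M_A^2}\sqrt{\frac{\lambda_A}{2}}=1+2\epsilon\sqrt{\frac{\mathcal T}{3}}~.
\label{eq:general}
\ee
The first expression has the form of the real-singlet condition~\cite{CMY}. It is restrictive for an ALP because periodicity makes $\lambda_A$ of order $M_A^2/f^2$. At fixed $\mathcal T$, the large-$f$ limit is again $|\xi|\le1$. Exceeding it requires harmonics that are individually much larger than their sum. For example, a 10\% branching fraction at $f=10$ TeV needs $\mathcal T\ge87$.

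The rest of this subsection consists of leading-order estimates. Let $m^2(\phi)$ be the coefficient of $H^\dagger H$ in the potential, equal to $-M_h^2/2$ in the vacuum. Besides renormalizing the existing couplings, Higgs loops between a scale $\Lambda$ and the weak scale add~\cite{CW}
\be
\delta V=-\frac{\ell}{8\pi^2}\,\big[m^2(\phi)\big]^2~,\qquad\ell=\ln(\Lambda/M_h)~.
\label{eq:CW}
\ee
This has the form (\ref{eq:V}), with $M_2^2=\ell\mu^2/(2\pi^2)>0$, so the limit continues to apply. A term of the same size and opposite sign would add $\ell\kappa^2/(8\pi^2)$ to $\lambda_A$, where $\kappa=2\xi M_A^2/v^2$. That would relax (\ref{eq:general}) by at most $0.08\,|\xi|\sqrt\ell$.

If the minimal potential is imposed at $\Lambda$ rather than at the weak scale, the contribution of (\ref{eq:CW}) to the ALP mass gives
\be
\frac1\xi=1+\frac{\ell\,M_h^2}{4\pi^2v^2}~.
\ee
For $\Lambda=100$ TeV this changes (\ref{eq:41}) only to 3.8\%. At large $f$ the induced $M_2^2$ then makes the vacuum metastable, but its lifetime is ample. Indeed, $m^2(\phi)$ exceeds its vacuum value by at most $\kappa A^2/2$, and minimizing over $h$ gives
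\be
V\ge-\frac{\lambda_c}{4}A^4~,\qquad\lambda_c=\kappa^2\left(\frac{v^2}{2M_h^2}+\frac{\ell}{8\pi^2}\right)<10^{-4}~.
\ee
For such a potential the bounce action is at least $24/\lambda_c$~\cite{Sato}, which exceeds $2\times10^5$.

One may ask whether metastability also permits a much larger positive $\xi$. A hot early Universe makes that difficult. Thermal Higgs fluctuations contribute to the ALP mass (see, {\it e.g.},~\cite{JeongPark}):
\be
M_A^2(T)\approx M_A^2\left[1-\xi+\frac{2\xi}{v^2}\,\langle H^\dagger H\rangle_T\right]~.
\ee
At the electroweak crossover, $T_c\approx160$ GeV~\cite{Tc}, the leading high-temperature value is $\langle H^\dagger H\rangle_T=T_c^2/6$. The bracket is then $1-0.86\,\xi$. For $\xi\le1$ the point $\theta=0$ remains a local minimum. For $\xi\gtrsim1.16$, corresponding to $B(h^0\to AA)\gtrsim5.5\%$, it becomes a maximum and the field rolls toward the deeper vacuum.

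\section{Diphoton signal at the LHC}
\label{sec:LHC}

The rate $R$ also depends on the particles that mediate the ALP decays. We first explain why we replace the colored scalars of~\cite{DR} by fermions.

\subsection{ALP decays through colored scalars}

A scalar loop generates the CP-even operator $G^{\mu\nu}G_{\mu\nu}$, so it can mediate ALP decays only if CP is violated. The same CP violation displaces the vacuum and mixes $A$ with the Higgs boson, an effect not included in~\cite{DR}. We estimate it using the cut-offs adopted there.

Let $X(A)$ be the off-diagonal entry in the squared-mass matrix of the two color triplets, and let $M_{\tilde u}^4$ be the determinant of that matrix. Define $D=\partial|X|^2/\partial A$ in the vacuum. The low-energy theorem~\cite{KniehlSpira} and the one-loop potential give
\be
\mathcal L\supset\frac{\alpha_s}{12\pi}\,c_g\,A\,G^{\mu\nu}G_{\mu\nu}~,\qquad c_g=-\frac{D}{8M_{\tilde u}^4}~,\qquad
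\delta V=-\frac{3L}{8\pi^2}\,|X|^2~,
\ee
where $L=\ln(\Lambda_{\tilde u}/M_{\tilde u})$. The slope of $\delta V$ must be balanced by that of the Higgs portal:
\be
\left(\frac{v^2}{2}+\frac{\Lambda_H^2}{16\pi^2}\right)\frac{\partial m^2}{\partial A}=\frac{3L}{8\pi^2}\,D~,
\ee
where $\Lambda_H$ is the cut-off of the Higgs loop. The Higgs VEV then depends linearly on $A$, so the ALP couples to each SM fermion with strength $c_F$ times the fermion mass, where $|c_F|\approx|\partial m^2/\partial A|/M_h^2$. The factor $D$, which contains the CP phase, cancels in the ratio
\be
\left|\frac{c_F}{c_g}\right|\approx\frac{3L\,M_{\tilde u}^4}{\pi^2M_h^2\left[v^2/2+\Lambda_H^2/(16\pi^2)\right]}\approx2\times10^3~.
\ee
The number refers to $M_{\tilde u}=1$ TeV, $L=\ln100$ and $\Lambda_H=1.2$ TeV.

The $\tau^+\tau^-$ width alone exceeds the gluonic width due to the scalars by a factor of about $9\pi^2m_\tau^2c_F^2/(\alpha_s^2M_A^2c_g^2)\sim10^8$. The ALP then decays like a light SM Higgs boson, mostly to $b\bar b$. Restoring the branching fractions of~\cite{DR} requires an additional CP-odd term that cancels the slope of $\delta V$ to better than one part in $10^4$.

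\subsection{ALP decays through a vectorlike quark}

No such cancellation is needed for a vectorlike quark $\psi$ that obtains its mass from
\be
-y\,\phi\,\bar\psi_L\psi_R+{\rm H.c.}~,\qquad M_\psi=yf/\sqrt2~,
\ee
as in~\cite{Dobrescu:2000jt}. This interaction preserves $U(1)_\phi$. With the minimal potential, the phases of $\mu$ and $y$ can be removed by field redefinitions, which only shift the topological angles. The strong CP problem remains as in the SM.

Seven representations $(3,n,Y)$ allow $\psi$ to decay through a Yukawa coupling to a SM quark~\cite{delAguila}. We assign zero $U(1)_\phi$ charge to the chirality of $\psi$ that enters this coupling, and take the coupling small enough not to affect ALP decays. Integrating out $\psi$ gives, up to an overall sign,
\be
\frac{A}{8\pi f}\left(N\alpha_s\,G^{\mu\nu}\tilde G_{\mu\nu}+E\,\alpha\,F^{\mu\nu}\tilde F_{\mu\nu}\right)~,\qquad
N=n~,\qquad\frac EN=6Y^2+\frac{n^2-1}{2}~.
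\ee
The partial widths are
\be
\Gamma(A\to gg)=\frac{N^2\alpha_s^2M_A^3}{32\pi^3f^2}\,K~,\qquad
\Gamma(A\to\gamma\gamma)=\frac{E^2\alpha^2M_A^3}{256\pi^3f^2}~,
\ee
where $gg$ stands for all hadronic final states, and $\alpha=1/137$ because the photons are on shell. For five massless flavors and $\alpha_s=\alpha_s(M_A)$, the QCD correction at next-to-next-to-leading order is given by Eq.~(25) of~\cite{CKSB}, with $\psi$ as the heavy quark:
\be
K=1+18.42\,\frac{\alpha_s}{\pi}+\left(171.5-5\ln\frac{M_\psi^2}{M_A^2}\right)\left(\frac{\alpha_s}{\pi}\right)^2~.
\ee
From $\alpha_s(M_Z)=0.118$ one has $\alpha_s(13.6~{\rm GeV})=0.166$. For $M_\psi=2$ TeV this yields $K=1+0.97+0.34=2.31$, and
\be
r\equiv\frac{\Gamma(A\to\gamma\gamma)}{\Gamma(A\to gg)}=\frac{\alpha^2}{8\alpha_s^2K}\left(\frac EN\right)^2=1.04\times10^{-4}\left(\frac EN\right)^2~.
\label{eq:r}
\ee
We assign to $r$ an uncertainty of 15\%, the relative size of the last term in $K$. Effects of the $b$-quark mass should be smaller: removing one flavor from the first-order coefficient, $97/4-7n_f/6$, changes $K$ by 3\%.

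For a weak-singlet quark of charge $2/3$, Eq.~(\ref{eq:r}) gives $B(A\to\gamma\gamma)=0.074\%$. This is half of the leading-order value used in~\cite{DR}.

\subsection{Rate at 13.6 GeV and the CMS excess}

The cascade consists of isotropic decays of spin-0 particles, so the photon momenta have the same distribution in all the models considered here. The efficiencies computed in~\cite{DR} therefore carry over, and the diphoton yields in both experiments are determined by
\be
R=2\,B(h^0\to AA)\,\frac{r}{(1+r)^2}~.
\ee
At large $f$, Eqs.~(\ref{eq:main}) and (\ref{eq:r}) imply
\be
R\le R_{\max}=\frac{8.6\times10^{-6}}{(1+r)^2}\left(\frac EN\right)^2~,
\label{eq:Rmax}
\ee
with equality for the minimal potential. By Section~\ref{sec:minimal}, every smaller positive rate is obtained in a stable vacuum for some $t>0$. Reaching $R_*$ thus requires $|E/N|\ge5.9\pm0.5$, where the error is that of $K$.

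\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}
\hline\hline
 & & & & \multicolumn{2}{c}{Needed for $R=R_*$}\\
$\psi$ & $E/N$ & $B(A\to\gamma\gamma)$ & $10^4R_{\max}$ & $B(h^0\to AA)$ & $|\hat\xi|$\\
\hline
$(3,1,-1/3)$ & $2/3$ & 0.005\% & 0.04 & -- & --\\
$(3,2,+1/6)$ & $5/3$ & 0.029\% & 0.24 & 52\% & 5.0\\
$(3,1,+2/3)$ & $8/3$ & 0.074\% & 0.61 & 20\% & 2.4\\
$(3,3,-1/3)$ & $14/3$ & 0.23\% & 1.9 & 6.6\% & 1.29\\
$(3,2,-5/6)$ & $17/3$ & 0.33\% & 2.7 & 4.5\% & 1.05\\
$(3,3,+2/3)$ & $20/3$ & 0.46\% & 3.8 & 3.3\% & 0.89\\
$(3,2,+7/6)$ & $29/3$ & 0.97\% & 7.9 & 1.6\% & 0.61\\
\hline\hline
\end{tabular}
\caption{Results for one vectorlike quark and $M_A=13.6$ GeV. $R_{\max}$ is both the prediction of the minimal potential and the largest rate in a stable vacuum at large $f$. It carries the 15\% uncertainty of Eq.~(\ref{eq:r}). In the first row no branching fraction is large enough to give $R_*$.}
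\label{tab:quarks}
\end{table}

Table~\ref{tab:quarks} lists the seven representations. The charge-$2/3$ singlet, which~\cite{DR} offers as an alternative to the colored scalars, needs $B(h^0\to AA)\approx20\%$ to give $R_*$. Whatever the potential, this exceeds the ATLAS limit of 12\%, although not the weaker CMS limit of 22\%~\cite{CMSund}. In a stable vacuum at large $f$, its rate is at most one fifth of $R_*$.

The doublet $(3,2,-5/6)$, whose components have charges $-1/3$ and $-4/3$, gives with the minimal potential
\be
\boxed{\;B(h^0\to AA)=4.1\%~,\qquad R=(2.7\pm0.4)\times10^{-4}~.\;}
\label{eq:prediction}
\ee
This agrees with $R_*$ within the QCD uncertainty alone. The representation was selected from the seven in the table, but no continuous parameter was adjusted to the rate. A $3.5\sigma$ excess determines a rate only to about 30\%, so the data do not yet single out this doublet from the two weak triplets. If $t>0$ is allowed, the last two rows reproduce $R_*$ exactly in a stable vacuum. For $(3,2,+7/6)$ the required Higgs branching fraction is 1.6\%, six times smaller than in~\cite{DR}.

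An explicit realization of (\ref{eq:prediction}) is
\be
f=100~{\rm TeV}~,\qquad\mu=432~{\rm GeV}~,\qquad y=0.028~,
\ee
with $\chi=0$ and a radial scalar of mass 10 TeV. The quark mass is then 2 TeV. The ALP decay length is $c\tau\approx3~\mu$m, so the photons are prompt. The four-photon branching fraction of the Higgs boson is $4.6\times10^{-7}$, whereas the strongest limits in the ATLAS search~\cite{ATLAS4gamma} are near $10^{-5}$.

Single ALP production is negligible at this point. Rescaling the scalar gluon-fusion cross section~\cite{Anastasiou} gives an inclusive rate of a few nanobarns times $(Nv/f)^2$, or about 0.1 pb before any cut on the diphoton momentum. Higgs decays supply boosted ALPs at a rate of $2\times56~{\rm pb}\times0.041=4.6$ pb. The large value of $f$ serves to suppress single production, and the result (\ref{eq:prediction}) does not depend on it when $\chi=0$. As in other theories with a heavy scalar VEV, the smallness of $v/f$ requires tuning the Higgs mass parameter.

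\section{Conclusions}
\label{sec:conclusions}

The mass of an ALP limits how often the Higgs boson can decay into it. For the potentials (\ref{eq:V}), requiring the vacuum to be a tree-level global minimum leads to the bound (\ref{eq:main}). At large decay constant it depends only on the ALP mass, is stronger than the experimental limit on undetected decays up to 18 GeV, and equals 4.1\% at 13.6 GeV. Substantially larger values require a decay constant of at most several TeV, large cancellations among symmetry-breaking terms, or a metastable vacuum. A leading-order thermal estimate disfavors the last option for the sign of the portal coupling used in~\cite{DR}.

These results strengthen the interpretation of the CMS excess proposed by Dobrescu and Roy, while changing the model behind it. Their colored scalars induce Higgs--ALP mixing that must be tuned away, and a charge-$2/3$ quark gives too small a rate once QCD corrections are included. A potential with a single symmetry-breaking operator, together with one quark doublet of hypercharge $-5/6$, has neither difficulty. It predicts $B(h^0\to\gamma\gamma gg)=(2.7\pm0.4)\times10^{-4}$ from the position of the diphoton peak.

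The excess may well be a fluctuation, and the model can be tested because its rate is fixed. It requires a cross section of about 15 fb at 13 TeV for a 13.6 GeV photon pair accompanied by hadrons, with a total invariant mass of 125 GeV. It also requires a uniform reduction of about 4\% in the standard Higgs signal strengths.

\end{document}
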